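\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
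\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ho}{\mathsf{K}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\fgMod}{\mathsf{mod}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\Thick}{\mathsf{Thick}}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cuts}{Cuts}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Cut cotorsion pairs and Frobenius triples]{Cut cotorsion pairs, Frobenius triples \\ and negative $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the correspondence theorems of Huerta, Mendoza and P\'erez between cut Frobenius pairs, cut Auslander-Buchweitz contexts and cut cotorsion pairs. We determine exactly the classes along which these theorems hold. We also replace the smallest thick cut, to which they are confined, by any cut that contains the left class and has the two-out-of-three property; the resulting cotorsion pairs correspond to Frobenius triples. In an idempotent complete category, such a cut is the zero set of an index defined on its thick closure, with values in the group $K_{-1}$ of the core. It follows that the correspondence with thick cuts holds for a given core, in all such categories, if and only if this group vanishes. As applications, a weight structure extends to the idempotent completion whenever $K_{-1}$ of its heart is zero, and a question on ideal cotorsion pairs has a negative answer for finitely generated modules over a plane curve.
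\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

A left Frobenius pair $(\cX,\omega)$ yields, by Auslander-Buchweitz theory \cite{AB,BMPS}, a complete cotorsion pair $(\cX,\omega^\wedge)$ on the smallest thick subcategory $\Thick(\cX)$ containing $\cX$. Often $\cX$ provides approximations for many more objects. Take for instance the Gorenstein projective and the projective modules over an Artin algebra. Every module has a special Gorenstein projective precover \cite[Theorem X.2.4]{BR}, whereas $\Thick(\cX)$ contains only the modules of finite Gorenstein projective dimension.

Huerta, Mendoza and P\'erez \cite{HMP} introduced \emph{cut cotorsion pairs} to describe approximations that exist along a prescribed class of objects. Their main results, in \cite[Section 4]{HMP}, concern three collections attached to a class $\cS$ in an abelian category: the cut Frobenius pairs $\fF_\cS$, the cut weak Auslander-Buchweitz contexts $\fC_\cS$, and a collection $\fP_\cS$ of hereditary complete cotorsion pairs $(\cF,\cG)$ cut along $\Thick(\cF)$. Up to natural equivalence relations, they prove that $\fF_\cS$ and $\fC_\cS$ are in bijection if $\cS$ is closed under epi-kernels and mono-cokernels, and that $\fC_\cS$ and $\fP_\cS$ are in bijection if $\cS$ is thick. Huerta, Mendoza, S\'aenz and Santiago \cite{HMSS} carried both theorems to extriangulated categories; for the uncut case see \cite{BMPS,MDZ,TGC}. We work in extriangulated categories too, but our results strengthen those of \cite{HMP} already in the abelian case.

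Our first goal is to find the exact range of these two theorems. We give, for each of them, a necessary and sufficient condition on $\cS$ (Theorems \ref{thm:first} and \ref{thm:second}). In particular, the first one needs only closure under mono-cokernels, and the second one does not need closure under extensions. Neither holds for every $\cS$.

Our second and principal goal is to pass from $\Thick(\cF)$ to the larger cuts. The extra datum turns out to be a right Frobenius pair. We call $(\cX,\omega,\cY)$ a \emph{Frobenius triple} if $(\cX,\omega)$ and $(\omega,\cY)$ are a left and a right Frobenius pair and $\cX$ is left orthogonal to $\cY$. These triples classify the hereditary complete cotorsion pairs $(\cF,\cG)$ cut along a class $\cT\supseteq\cF$ with the two-out-of-three property and with $\cG\cap\cT$ closed under direct summands (Theorem \ref{thm:all}). Weak Auslander-Buchweitz contexts are the case $\cY=\omega^\wedge$.

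In that case $\cT$ is always thick, and one would like the same to be true in general. It is not, and we identify the obstruction. If the ambient category is idempotent complete (for example, abelian), there is a homomorphism
\[
\ind\colon K_0(\Thick(\cT))\longrightarrow K_{-1}(\omega)\qquad\text{such that}\qquad \cT=\{M\in\Thick(\cT) : \ind[M]=0\}.
\]
Hence Frobenius triples with core $\omega$ correspond to thick cuts when $K_{-1}(\omega)=0$, and no weaker condition on the additive category $\omega$ has this consequence (Theorem \ref{thm:thick}).

Three earlier works are close to this second part. Gillespie \cite{Gi} proved that $\cT$ is thick for the triples that come from two compatible complete hereditary cotorsion pairs on a whole abelian category. Bondarko and Sosnilo \cite[Section 3.1]{BoS} used additive categories with $K_{-1}\neq0$ to construct weight structures that do not extend to the idempotent completion. The necessity half of Theorem \ref{thm:thick} is their example; what we add is that $K_{-1}$ is the only obstruction. Finally, Ren and Wang \cite{RW} traced a failure of special approximations to a non-split idempotent in a stable category, and an idea of this kind underlies our index.

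\subsection*{Organization}

Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:triples} we introduce Frobenius triples, describe their maximal cuts, and show in Proposition \ref{prop:outside} that they also account for many pairs not contained in their cuts. The index is constructed in Section \ref{sec:index}. Section \ref{sec:corr} contains the correspondence theorems. In Section \ref{sec:appl} we show that the hypotheses are needed, treat weight structures, and compute the index over a plane cubic curve.

\subsection*{Conventions}

The letter $\cC$ stands for an extriangulated category $(\cC,\E,\mathfrak{s})$ \cite{NP} \emph{with higher extensions}. By this we mean that we are given additive bifunctors $\E^n$, $n\geq1$, with $\E^1=\E$, which continue the two exact sequences of \cite[Corollary 3.12]{NP} to long exact sequences. Examples are abelian, exact and triangulated categories, and extriangulated categories with enough projectives and injectives \cite[Proposition 5.2]{LN}. So the settings of \cite{HMP,HMSS} are covered. In an abelian category conflations are short exact sequences, cones are mono-cokernels, cocones are epi-kernels, and $\E^n=\Ext^n$.

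Classes of objects contain $0$, are closed under isomorphisms, and are identified with full subcategories. We write $\smd(\cS)$ for the class of direct summands of objects of $\cS$. Dual statements are used freely. When $K$-groups appear we regard $\cC$ as small, enlarging the universe if necessary.

\section{\textbf{Preliminaries}}\label{sec:prelim}

\subsection*{Conflations}

Direct sums of conflations are conflations, and a deflation determines its cocone up to isomorphism. We shall use axiom (ET4) and \cite[Proposition 3.15]{NP} in the following form, together with the duals (D1$^{\rm op}$) and (D2$^{\rm op}$).
\begin{enumerate}
\item[(D1)] Conflations $A\to B\to D$ and $B\to C\to F$ give conflations $A\to C\to E$ and $D\to E\to F$. The last one realizes the pushforward along $B\to D$ of the class of $B\to C\to F$.
\item[(D2)] Conflations $A\to B_1\to C_1$ and $A\to B_2\to C_2$ give conflations $B_1\to P\to C_2$ and $B_2\to P\to C_1$.
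\end{enumerate}
In Section \ref{sec:index} we also need \cite[Proposition 2.7]{Kl}:
\begin{enumerate}
\item[(D3)] If $\cC$ is idempotent complete and $gf$ is a deflation, then $g$ is a deflation.
\end{enumerate}

\subsection*{Classes of objects}

A class is \emph{left thick} if it is closed under extensions, cocones and direct summands, \emph{right thick} if it has the dual properties, and \emph{thick} if it is both. It has the \emph{two-out-of-three property} if it is closed under extensions, cones and cocones. We put
\[
\cX^{\perp_1}=\{M:\E(\cX,M)=0\},\qquad \cX^{\perp}=\{M:\E^{n}(\cX,M)=0\text{ for all }n\geq1\},
\]
and define ${}^{\perp_1}\cX$ and ${}^\perp\cX$ dually. The class $\cX^\perp$ is right thick and ${}^\perp\cX$ is left thick. A pair $(\cF,\cG)$ is \emph{hereditary} if $\cG\subseteq\cF^\perp$. A class $\omega\subseteq\omega^\perp$ closed under finite direct sums and direct summands is \emph{presilting}.

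Let $\cX^\wedge_0=\cX$, let $\cX^\wedge_{n+1}$ consist of the objects $M$ having a conflation $K\to X\to M$ with $K\in\cX^\wedge_n$ and $X\in\cX$, and let $\cX^\wedge=\bigcup_n\cX^\wedge_n$. The class $\cX^\vee$ is defined dually.

\subsection*{Cut cotorsion pairs}

Let $\cE_l(\cF,\cG)$ be the class of objects $M$ having a conflation $G\to F\to M$, and $\cE_r(\cF,\cG)$ the class of those having a conflation $M\to G\to F$, where $F\in\cF$ and $G\in\cG$. Their intersection is $\cE(\cF,\cG)$. Following \cite{HMP}, $(\cF,\cG)$ is a \emph{complete cotorsion pair cut along $\cS$}, written $\cS\in\Cuts(\cF,\cG)$, if $\cF$ and $\cG$ are closed under direct summands and
\[
\cS\subseteq\cE(\cF,\cG),\qquad \cF\cap\cS={}^{\perp_1}\cG\cap\cS,\qquad \cG\cap\cS=\cF^{\perp_1}\cap\cS.
\]
When $\E(\cF,\cG)=0$, the two equalities follow from the other conditions by splitting the approximations. In this case $\cE(\cF,\cG)$ is the \emph{maximal cut} of the pair \cite[Section 2]{HMP}.

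\subsection*{Frobenius pairs and AB contexts}

A subclass $\omega\subseteq\cX$ is a \emph{relative cogenerator} in $\cX$ if each $X\in\cX$ has a conflation $X\to W\to X'$ with $W\in\omega$ and $X'\in\cX$. A \emph{left Frobenius pair} $(\cX,\omega)$ consists of a left thick class $\cX$ and a relative cogenerator $\omega\subseteq\cX^\perp$ in $\cX$ that is closed under direct summands \cite{BMPS}. Splitting the conflation above shows that
\begin{equation}\label{eq:core}
\omega=\cX\cap\cX^{\perp_1},
\end{equation}
so $\omega$ is presilting. \emph{Relative generators} and \emph{right Frobenius pairs} $(\omega,\cY)$ are dual. A pair $(\cA,\cB)$ is a \emph{left weak AB context} if $(\cA,\cA\cap\cB)$ is a left Frobenius pair, $\cB$ is right thick and $\cB\subseteq\cA^\wedge$.

\subsection*{Negative $K$-theory}

For a small additive category $\omega$, let $\Kar(\omega)$ be its idempotent completion, and let $\Ho(\omega)$ and $\Ho^b(\omega)$ be its unbounded and bounded homotopy categories. The group $K_{-1}(\omega)=K_{-1}(\Kar(\omega))$ is that of \cite{Sch} for the split exact structure. For $\omega=\proj(R)$ it is Bass's group $K_{-1}(R)$. We need three facts.
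\begin{enumerate}
\item[(K1)] Let $\cA$ be small, additive and idempotent complete, let $\omega\subseteq\cA$ be closed under finite direct sums and direct summands, and let $\cQ=\Ho^b(\cA)/\Ho^b(\omega)$ be the Verdier quotient. There is an exact sequence
\[
K_0(\Ho^b(\cA))\to K_0(\Kar(\cQ))\to K_{-1}(\omega).
\]
This is the localization sequence \cite[Theorem 1]{Sch}, combined with the idempotent completeness of $\Ho^b(\cA)$ \cite[Theorem 2.8]{BaS}.
\item[(K2)] For a small triangulated category $\cQ$, an object of $\Kar(\cQ)$ is isomorphic to an object of $\cQ$ if and only if its class lies in the image of $K_0(\cQ)$ \cite[Theorem 2.1]{Th}.
\item[(K3)] If $\omega$ is idempotent complete, then $K_{-1}(\omega)=0$ if and only if $\Ho(\omega)$ is idempotent complete \cite[Corollary 6]{Sch}.
\end{enumerate}

\section{\textbf{Frobenius triples and their maximal cuts}}\label{sec:triples}

\subsection*{Three lemmas}

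The lemmas below use familiar arguments, which we include because of our general setting. Lemma \ref{lem:approx}(1) is the horseshoe lemma for approximations (compare \cite[Lemma 1.5.4]{Bo}), Lemma \ref{lem:cores} follows \cite[Proposition 5.1]{AR}, and the first assertion of Lemma \ref{lem:extreme} appears in \cite{AT}.

\begin{lemma}\label{lem:approx}
Let $(\cF,\cG)$ be a hereditary pair of classes closed under extensions.
\begin{enumerate}
\item $\cE_l(\cF,\cG)$ and $\cE_r(\cF,\cG)$ are closed under extensions.
\end{enumerate}
Let moreover $G\to F\to M$ be a conflation with $F\in\cF$ and $G\in\cG$, and let $F'\in\cF$.
\begin{enumerate}\setcounter{enumi}{1}
\item If there is a conflation $M\to G'\to F'$ with $G'\in\cG$, then there is a conflation $F\to W\to F'$ with $W\in\cF\cap\cG$.
\item The converse of (2) holds if $\cG$ is closed under cones.
\end{enumerate}
\end{lemma}

\begin{proof}
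(1) Take conflations $L\to M\to N$, $G_L\to F_L\to L$ and $G_N\to F_N\to N$, with $F_L,F_N\in\cF$ and $G_L,G_N\in\cG$. By (D2$^{\rm op}$) there are conflations $L\to P\to F_N$ and $G_N\to P\to M$. Since $\E^2(F_N,G_L)=0$, the first one is the pushforward along $F_L\to L$ of a conflation $F_L\to F_M\to F_N$. Then (D1) gives a conflation $G_L\to F_M\to P$, and (D1$^{\rm op}$) gives conflations $G_M\to F_M\to M$ and $G_L\to G_M\to G_N$. Thus $M\in\cE_l(\cF,\cG)$. The other case is dual.

(2) Since $\E^2(F',G)=0$, the conflation $G\to F\to M$ is the pullback along $M\to G'$ of a conflation $G\to W\to G'$. Then (D1$^{\rm op}$) gives a conflation $F\to W\to F'$. These two conflations show that $W\in\cF\cap\cG$.

(3) By (D1) there are conflations $G\to W\to G'$ and $M\to G'\to F'$. The first one shows that $G'\in\cG$.
\end{proof}

Let $\omega$ be presilting and let $\cF$ be left thick, with $\omega\subseteq\cF\subseteq{}^\perp\omega$. We denote by $\Cores(\cF,\omega)$ the class of objects $X^0$ for which there are conflations $X^i\to W^i\to X^{i+1}$ with $W^i\in\omega$ and $X^i\in\cF$, for all $i\geq0$. It is the largest subclass $\cU\subseteq\cF$ with the property
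\begin{equation}\label{eq:star}
\text{each $U\in\cU$ has a conflation $U\to W_U\to U'$ with $W_U\in\omega$ and $U'\in\cU$.}
\end{equation}
The dual construction is denoted by $\Res(\cG,\omega)$. We put $\cL(\omega)=\Cores({}^\perp\omega,\omega)$.

\begin{lemma}\label{lem:cores}
$(\Cores(\cF,\omega),\omega)$ is a left Frobenius pair.
\end{lemma}

\begin{proof}
We only have to show that $\cU=\Cores(\cF,\omega)$ is left thick. We use the notation of \eqref{eq:star}, and consider a conflation $A\to B\to C$.

Suppose that $A,C\in\cU$. By (D2) there are conflations $B\to P\to A'$ and $W_A\to P\to C$, and the second one splits. So we have conflations
\begin{equation}\label{eq:horse}
B\to W_A\oplus C\to A'\qquad\text{and}\qquad W_A\oplus C\to W_A\oplus W_C\to C'.
\end{equation}
Now (D1) gives $B\to W_A\oplus W_C\to B'$ and $A'\to B'\to C'$. Hence the class of extensions of two objects of $\cU$ satisfies \eqref{eq:star}, and so it lies in $\cU$.

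Suppose instead that $B\in\cU$. By (D1) there are conflations
\[
A\to W_B\to A''\qquad\text{and}\qquad C\to A''\to B'.
\]
If $C\in\cU$, then $A''\in\cU$ and $A\in\cF$, so $A\in\cU$. If $A\to B\to C$ splits, we add $A$ to the second conflation and get $B\to A\oplus A''\to B'$, whence $A''\in\smd(\cU)$. So $\smd(\cU)$ satisfies \eqref{eq:star} and equals $\cU$.
\end{proof}

\begin{lemma}\label{lem:extreme}
If $\omega$ is presilting, then $(\omega^\vee,\omega)$ is a left Frobenius pair. Every left Frobenius pair $(\cX,\omega)$ satisfies $\omega^\vee\subseteq\cX\subseteq\cL(\omega)$.
\end{lemma}

\begin{proof}
The containments follow from the definitions. For the first assertion, it suffices by Lemma \ref{lem:cores} to prove that
\[
\omega^\vee=\{M\in\cL(\omega):\E^n(\cL(\omega),M)=0\text{ for }n\gg0\},
\]
since the right-hand side is left thick. Dimension shifting gives $\subseteq$. Let $X^0$ belong to the right-hand side, and choose conflations $X^i\to W^i\to X^{i+1}$ in $\cL(\omega)$ with $W^i\in\omega$. For large $n$ we have $\E(X^{n+1},X^n)\cong\E^{n+1}(X^{n+1},X^0)=0$. So $X^n$ is a direct summand of $W^n$, and $X^0\in\omega^\vee$.
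\end{proof}

\subsection*{Frobenius triples}

\begin{definition}
A \textbf{Frobenius triple} $(\cX,\omega,\cY)$ consists of a left Frobenius pair $(\cX,\omega)$ and a right Frobenius pair $(\omega,\cY)$ such that $(\cX,\cY)$ is hereditary. We call $\omega$ its \textbf{core}.
\end{definition}

By \eqref{eq:core}, the core equals $\cX\cap\cY$.

\begin{proposition}\label{prop:cut}
Let $(\cX,\omega,\cY)$ be a Frobenius triple and $\cE=\cE(\cX,\cY)$. Then $\cE=\cE_l(\cX,\cY)=\cE_r(\cX,\cY)$, and this is the smallest class that contains $\cX\cup\cY$ and has the two-out-of-three property. Moreover, $\Thick(\cE)=\smd(\cE)$.
\end{proposition}

\begin{proof}
The equalities follow from Lemma \ref{lem:approx}(3) and its dual. They show that $\cX\cup\cY\subseteq\cE$. By Lemma \ref{lem:approx}(1), $\cE$ is closed under extensions.

Let $L\to M\to N$ be a conflation with $L,M\in\cE$, and choose a conflation $L\to Y\to X$ with $X\in\cX$ and $Y\in\cY$. By (D2) there are conflations $M\to P\to X$ and $Y\to P\to N$. The first one gives $P\in\cE$, so there is a conflation $Y'\to X'\to P$ with $X'\in\cX$ and $Y'\in\cY$. By (D1$^{\rm op}$) we get $Y''\to X'\to N$ and $Y'\to Y''\to Y$. Hence $N\in\cE$. Closure under cocones is dual, and minimality is clear.

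It remains to see that $\smd(\cE)$ is thick. Let $L\to M\to N$ be a conflation with $L\oplus L'\in\cE$. If $N\oplus N'\in\cE$, then
\begin{equation}\label{eq:sum}
L\oplus L'\to M\oplus L'\oplus N'\to N\oplus N'
\end{equation}
shows that $M\in\smd(\cE)$. If $M\oplus M'\in\cE$, then $L\oplus L'\to M\oplus M'\oplus L\oplus L'\to N\oplus M'\oplus L$ shows that $N\in\smd(\cE)$. Cocones are treated dually.
\end{proof}

The smallest possible $\cY$ gives back the classical theory \cite{AB,BMPS,MDZ}.

\begin{proposition}\label{prop:AB}
Let $(\cX,\omega)$ be a left Frobenius pair. Then $(\cX,\omega,\omega^\wedge)$ is a Frobenius triple and $\cE(\cX,\omega^\wedge)=\cX^\wedge=\Thick(\cX)$. Moreover, $\cB=\omega^\wedge$ is the only class for which $(\cX,\cB)$ is a left weak AB context with $\cX\cap\cB=\omega$.
\end{proposition}

\begin{proof}
The first claim follows from the dual of Lemma \ref{lem:extreme}, since $\omega^\wedge\subseteq\cX^\perp$. Put $\cE=\cE(\cX,\omega^\wedge)$. Clearly $\cE\subseteq\cX^\wedge$, and Proposition \ref{prop:cut} gives the converse.

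Let $L=M\oplus N\in\cE$. We show that $M\in\cE$ by induction on the least $d\geq0$ such that $\E^{n}(L,\omega^\wedge)=0$ for $n>d$; it exists because $L\in\cX^\wedge$. Take a conflation $Y\to X\to L$ with $X\in\cX$ and $Y\in\omega^\wedge$. If $d=0$ it splits, and $M\in\cX$. Otherwise, composing with the two projections gives conflations $K_M\to X\to M$ and $K_N\to X\to N$. Their sum shows that $K_M\oplus K_N$ lies in $\cE$ and has a smaller $d$. So $K_M\in\cE$, and then $M\in\cE$. Thus $\cE=\Thick(\cX)$.

It is now clear that $(\cX,\omega^\wedge)$ is a left weak AB context. Let $\cB$ be as in the statement. Then $\omega^\wedge\subseteq\cB\subseteq\cE$. For $L\in\cB$, the object $X$ above lies in $\cX\cap\cB=\omega$, so $L\in\omega^\wedge$.
\end{proof}

\subsection*{Pairs not contained in their cuts}

In Section \ref{sec:corr} the left class of a cotorsion pair will lie inside the cut, as it does in the correspondence of \cite{HMP}. The next result shows that many other cut cotorsion pairs are restrictions of pairs of that kind.

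\begin{proposition}\label{prop:outside}
Let $(\cF,\cG)$ be hereditary and $\cS\in\Cuts(\cF,\cG)$. Suppose that each $M\in\cS$ has conflations $M'\to P\to M$ and $M\to I\to M''$ with $P\in\cF$, $I\in\cG$ and $M',M''\in\cS$. Then there is a Frobenius triple $(\cX,\omega,\cY)$ such that
\[
\cS\subseteq\cE(\cX,\cY),\qquad \cX\cap\cS=\cF\cap\cS,\qquad \cY\cap\cS=\cG\cap\cS.
\]
If $\cF$ is left thick and $\cG$ is right thick, one can take $\cX\subseteq\cF$ and $\cY\subseteq\cG$.
\end{proposition}

\begin{proof}
Passing to $({}^\perp(\cF^\perp),\cF^\perp)$ enlarges both classes without changing their intersections with $\cS$. So assume that $\cF$ is left thick and $\cG$ is right thick. Put $\omega=\cF\cap\cG$, $\cX=\Cores(\cF,\omega)$ and $\cY=\Res(\cG,\omega)$. This is a Frobenius triple by Lemma \ref{lem:cores} and its dual.

Let $\cU_0$ be the closure of $\cS\cup\cG$ under extensions, and let $\cU$ consist of the objects $N$ such that $N\oplus G_0\in\cU_0$ for some $G_0\in\cG$. Then $\cU$ is closed under extensions, and by Lemma \ref{lem:approx}(1) so is $\cV=\cE_r(\cF\cap\cU,\cG)$. We claim that $\cU\subseteq\cV$.

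Clearly $\cG\subseteq\cV$. For $M\in\cS$, take a conflation $M\to G\to F$ with $G\in\cG$ and $F\in\cF$. By (D2) there are conflations $G\to Q\to M''$ and $I\to Q\to F$. The second one splits, so $F\oplus I\in\cU_0$ and $M\in\cV$. Hence $\cU_0\subseteq\cV$. Now let $N\oplus G_0\in\cU_0$ with $G_0\in\cG$, and take a conflation $N\oplus G_0\to G\to F$ with $G\in\cG$ and $F\in\cF\cap\cU$. By (D1) there are conflations $G_0\to G\to G'$ and $N\to G'\to F$. So $N\in\cV$, which proves the claim.

If $N\in\cF\cap\cU$, the object $G'$ just found lies in $\omega$. So $\cF\cap\cU$ satisfies \eqref{eq:star} and lies in $\cX$. Therefore $\cS\subseteq\cE_r(\cX,\cG)$, and dually $\cS\subseteq\cE_l(\cF,\cY)$. Given $M\in\cS$, take a conflation $Y\to F\to M$ with $Y\in\cY$ and $F\in\cF$. Lemma \ref{lem:approx}(2) gives a conflation $F\to W\to X$ with $W\in\omega$ and $X\in\cX$. So $F\in\cX$, and $M\in\cE(\cX,\cY)$. If also $M\in\cF$, then $Y\to F\to M$ splits and $M\in\cX$. The last equality is dual.
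\end{proof}

The hypothesis on $\cS$ holds, with $P=I=0$, if $\cC$ is triangulated and $\cS=\cS[1]$. It also holds if $\cC$ has enough projectives and injectives and $\cS$ is a thick subcategory containing them.

\section{\textbf{The index of a maximal cut}}\label{sec:index}

We now decide which direct summands of objects of a maximal cut belong to it. For an additive category $\cA$ and an additive subcategory $\omega$, we write $\underline{\cA}$ for the quotient of $\cA$ by the morphisms that factor through an object of $\omega$. The comparison of $\underline{\cA}$ with a Verdier quotient in the next proof is in the spirit of \cite[Section 8.1]{Bo}.

\begin{lemma}\label{lem:K}
Let $\cA$ and $\omega$ be as in {\rm (K1)}. To each object $P$ of $\Kar(\underline{\cA})$ one can assign an element $\partial(P)\in K_{-1}(\omega)$, depending only on its isomorphism class, so that $\partial(P\oplus P')=\partial(P)+\partial(P')$, and $\partial(P)=0$ if and only if $P$ is isomorphic to an object of $\underline{\cA}$.
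\end{lemma}

\begin{proof}
First, every split epimorphism in $\underline{\cA}$ is isomorphic to a projection $A\oplus Z\to A$. Indeed, let $r\colon B\to A$ and $s\colon A\to B$ satisfy $1-rs=ba$, with $b\colon W\to A$ and $W\in\omega$. Then $(r\ b)\colon B\oplus W\to A$ is a split epimorphism in $\cA$, hence is isomorphic to such a projection, and it is isomorphic to $r$ in $\underline{\cA}$. The dual holds for split monomorphisms.

Let $\cQ=\Ho^b(\cA)/\Ho^b(\omega)$. The inclusion of complexes concentrated in degree zero and the projection $\cA\to\underline{\cA}$ induce additive functors
\[
\underline{\cA}\xrightarrow{\ j\ }\cQ\xrightarrow{\ \pi\ }\Ho^b(\underline{\cA}),
\]
and $\pi j$ is the fully faithful inclusion in degree zero. Extend them to the idempotent completions. Define $\partial(P)$ as the image of $[jP]$ under the map $K_0(\Kar(\cQ))\to K_{-1}(\omega)$ of (K1). This is additive and vanishes on $\underline{\cA}$.

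Suppose that $\partial(P)=0$. By (K1) and (K2), $jP$ is isomorphic to an object of $\cQ$. So $\pi jP$ is isomorphic to a bounded complex $C$ over $\underline{\cA}$. This complex is a retract in $\Ho^b(\underline{\cA})$ of a complex concentrated in degree zero. Hence $1_C$ is homotopic to a chain map that vanishes in all nonzero degrees. If the highest nonzero term $C^n$ has $n>0$, the homotopy shows that $C^{n-1}\to C^n$ is a split epimorphism. By the first paragraph we can split off the contractible complex $C^n\xrightarrow{1}C^n$, which lowers $n$. Negative degrees are removed dually. So we may take $C$ concentrated in degree zero, and then $P\simeq C^0$.
\end{proof}

The following theorem applies to Frobenius triples, but it needs no generators or cogenerators.

\begin{theorem}[index theorem]\label{thm:index}
Let $\cC$ be idempotent complete, and let $(\cF,\cG)$ be a hereditary pair with $\cF$ left thick and $\cG$ right thick. Put $\omega=\cF\cap\cG$ and $\cE=\cE(\cF,\cG)$. There is a function $\ind\colon\smd(\cE)\to K_{-1}(\omega)$ such that:
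\begin{enumerate}
\item $\ind(M)=\ind(L)+\ind(N)$ for every conflation $L\to M\to N$ with terms in $\smd(\cE)$;
\item $\ind(M)=0$ if and only if $M\in\cE$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cA=\cF\cap\cE$. It consists of the objects $A$ having a conflation $A\to W\to F$ with $W\in\omega$ and $F\in\cF$. So it contains $\omega$ and is closed under finite direct sums. If $A=A_1\oplus A_2$, then (D1) gives conflations $A_1\to W\to F_1$ and $A_2\to F_1\to F$, whence $A_1\in\cA$. Thus $\cA$ is idempotent complete. Moreover, every morphism from $A$ to an object of $\cG$ factors through $W$, because $\E(F,\cG)=0$.

For $M\in\cC$, let $h_M$ be the restriction to $\underline{\cA}$ of the functor $\Hom_{\underline{\cC}}(-,M)$.

\smallskip
\noindent\underline{Construction of the index}. Let $L\in\cE$ and choose a conflation
\begin{equation}\label{eq:p}
G\to A_0\xrightarrow{\ p\ }L,\qquad G\in\cG,\quad A_0\in\cF.
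\end{equation}
By Lemma \ref{lem:approx}(2), $A_0\in\cA$. We claim that $p$ induces an isomorphism $h_{A_0}\cong h_L$. It is surjective because $\E(\cA,G)=0$. Let $f\colon A\to A_0$, with $A\in\cA$, satisfy $pf=ba$, where $b\colon W\to L$ and $W\in\omega$. Write $b=pb'$. Then $f-b'a$ factors through $G$, hence through an object of $\omega$. So $f$ is zero in $\underline{\cA}$, and the claim follows.

Consequently, for $M\in\smd(\cE)$ the functor $h_M$ is a direct summand of a representable functor on $\underline{\cA}$. By Yoneda's lemma it is an object of $\Kar(\underline{\cA})$. Using Lemma \ref{lem:K}, we set
\[
\ind(M)=\partial(h_M).
\]
This function is additive on direct sums and vanishes on $\cE$. To prove (1), choose $L'$ and $N'$ with $L\oplus L'$ and $N\oplus N'$ in $\cE$. By \eqref{eq:sum} and Lemma \ref{lem:approx}(1), $M\oplus L'\oplus N'\in\cE$. Hence $\ind(M)=-\ind(L')-\ind(N')=\ind(L)+\ind(N)$.

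\smallskip
\noindent\underline{Objects of index zero}. Let $L=M\oplus N\in\cE$ with $\ind(M)=0$. Then $\ind(N)=0$ too. By Lemma \ref{lem:K} there are morphisms $q_M\colon A_M\to M$ and $q_N\colon A_N\to N$, with $A_M,A_N\in\cA$, which induce isomorphisms $h_{A_M}\cong h_M$ and $h_{A_N}\cong h_N$.

Take $p$ as in \eqref{eq:p}. Its component $p_M\colon A_0\to M$ is a deflation, and it factors through $q_M$ in $\underline{\cC}$. After adding an object of $\omega$ to $A_M$, we may assume that it factors through $q_M$ in $\cC$. By (D3), $q_M$ is then a deflation; let $K_M$ be its cocone. Do the same for $N$, and put
\[
A=A_M\oplus A_N,\qquad q=q_M\oplus q_N\colon A\to L.
\]
We have $p=qu$ for some $u$. Also $q=pv$ for some $v$, because $\E(A,G)=0$. Since $q(1-uv)=0$ and $q$ induces an isomorphism $h_A\cong h_L$, we can write $1-uv=ba$ with $b\colon W\to A$ and $W\in\omega$. So $(u\ b)\colon A_0\oplus W\to A$ is a split epimorphism, and it is isomorphic to a projection $A\oplus Z\to A$.

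We compute in two ways the cocone of
\[
q\circ(u\ b)=(p\ \ pvb)\colon A_0\oplus W\to L.
\]
Up to an isomorphism of its domain, this morphism is $(q\ 0)\colon A\oplus Z\to L$, whose cocone is $K_M\oplus K_N\oplus Z$. Up to the automorphism $\left(\begin{smallmatrix}1&vb\\0&1\end{smallmatrix}\right)$ of its domain, it is $(p\ 0)$, whose cocone is $G\oplus W$. Therefore $K_M$ is a direct summand of $G\oplus W$, and $K_M\in\cG$. The conflation $K_M\to A_M\to M$ shows that $M\in\cE_l(\cF,\cG)$. As $A_M\in\cA$, Lemma \ref{lem:approx}(3) gives $M\in\cE$.
\end{proof}

\begin{corollary}\label{cor:vanish}
In Theorem \ref{thm:index}, the maximal cut $\cE$ is closed under direct summands whenever $K_{-1}(\omega)=0$. This is the case if $\omega$ has countable coproducts or countable products.
\end{corollary}

\begin{proof}
Only the last claim needs an argument. Under that assumption $\Ho(\omega)$ has countable coproducts or products, so it is idempotent complete \cite[Proposition 1.6.8]{Ne}. Now use (K3).
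\end{proof}

\section{\textbf{The correspondence theorems}}\label{sec:corr}

\subsection*{Cut cotorsion pairs vs. Frobenius triples}

\begin{definition}
Let $\fQ$ be the collection of triples $(\cF,\cG,\cT)$ such that:
\begin{enumerate}
\item $(\cF,\cG)$ is hereditary and $\cT\in\Cuts(\cF,\cG)$;
\item $\cT$ contains $\cF$ and has the two-out-of-three property;
\item $\cG\cap\cT$ is closed under direct summands.
\end{enumerate}
We write $(\cF,\cG,\cT)\sim(\cF',\cG',\cT')$ if $\cF=\cF'$ and $\cT=\cT'$.
\end{definition}

Condition (3) is automatic if $\cT$ is thick or $\cG\subseteq\cT$. Since $\cG\cap\cT=\cF^{\perp_1}\cap\cT$, the relation forgets only the objects of $\cG$ outside the cut. Square brackets will denote equivalence classes.

\begin{theorem}[correspondence for larger cuts]\label{thm:all}
The assignments
\[
[\cF,\cG,\cT]\mapsto(\cF,\cF\cap\cG,\cG\cap\cT)\qquad\text{and}\qquad(\cX,\omega,\cY)\mapsto[\cX,\cY,\cE(\cX,\cY)]
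\]
are mutually inverse bijections between $\fQ/{\sim}$ and the Frobenius triples in $\cC$. Under them, $\cT=\Thick(\cF)$ if and only if $\cY=\omega^\wedge$, that is, if and only if $(\cX,\cY)$ is a left weak AB context.
\end{theorem}

\begin{proof}
Let $(\cF,\cG,\cT)\in\fQ$, and put $\cY=\cG\cap\cT$ and $\omega=\cF\cap\cG=\cF\cap\cY$. As the pair is hereditary, we have $\cF={}^\perp\cG\cap\cT$ and $\cY=\cF^\perp\cap\cT$. Both classes are closed under direct summands by assumption. So $\cF$ is left thick, $\cY$ is right thick, and $\cY$ and $\omega$ depend only on $\cF$ and $\cT$.

By condition (2), the two approximations of an object of $\cT$ have all their terms in $\cT$. Hence $\cT\subseteq\cE(\cF,\cY)$, and the converse holds because $\cT$ is closed under cones. For $F\in\cF$, take a conflation $F\to Y\to F'$ with $Y\in\cY$ and $F'\in\cF$. Then $Y\in\omega$, so $\omega$ is a relative cogenerator in $\cF$. Dually, it is a relative generator in $\cY$. Thus $(\cF,\omega,\cY)$ is a Frobenius triple whose maximal cut is $\cT$.

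Conversely, let $(\cX,\omega,\cY)$ be a Frobenius triple. By Proposition \ref{prop:cut}, $(\cX,\cY,\cE(\cX,\cY))$ lies in $\fQ$ and is sent back to $(\cX,\omega,\cY)$. The last assertion now follows from Proposition \ref{prop:AB}.
\end{proof}

\begin{theorem}[correspondence for thick cuts]\label{thm:thick}
If $\cC$ is idempotent complete, the bijection of Theorem \ref{thm:all} matches the classes $[\cF,\cG,\cT]$ with $\cT$ thick and the Frobenius triples whose index vanishes identically. Moreover, the following are equivalent for a small idempotent complete additive category $\cW$:
\begin{enumerate}
\item[(a)] $K_{-1}(\cW)=0$.
\item[(b)] In every idempotent complete $\cC$, every Frobenius triple with core equivalent to $\cW$ corresponds to a thick cut.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion and (a) $\Rightarrow$ (b) follow from Proposition \ref{prop:cut} and Theorem \ref{thm:index}.

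For (b) $\Rightarrow$ (a) we use the construction of \cite[Section 3.1]{BoS}. Let $\cC=\Kar(\Ho(\cW))$, which is triangulated \cite[Theorem 1.5]{BaS}, and let $\cT$ be the essential image of $\Ho(\cW)$. Let $\cX$ and $\cY$ consist of the objects isomorphic to complexes concentrated in degrees $\geq0$ and $\leq0$, respectively. These categories are idempotent complete \cite[Theorem 3.1]{Sn}, hence closed under direct summands in $\cC$, and $\cX\cap\cY$ is equivalent to $\cW$ \cite[Remark 1.2.3(1)]{BoS}. The pair $(\cX,\cY)$ is hereditary for degree reasons, and brutal truncations show that $\cT\subseteq\cE(\cX,\cY)$. So $(\cX,\cY,\cT)\in\fQ$. By (b), $\cT$ is thick in $\cC$. This means that $\Ho(\cW)$ is idempotent complete, and (K3) gives (a).
\end{proof}

\subsection*{Cut Frobenius pairs vs. cut AB contexts}

From now on $\cS$ is an arbitrary class. We recall the three collections of \cite{HMP}.
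\begin{itemize}
\item $\fF_\cS$ consists of the pairs $(\cX,\omega)$ such that $\cX$ is left thick, $(\cX\cap\cS,\omega\cap\cS)$ is a left Frobenius pair, $\omega$ is closed under extensions and direct summands, and $\omega\cap\cS$ is a relative generator in $\omega$ contained in ${}^\perp\omega$.
\item $\fC_\cS$ consists of the pairs $(\cA,\cB)$ such that $(\cA,\cA\cap\cB)\in\fF_\cS$, and $\cB\cap\cS$ is right thick and contained in $(\cA\cap\cS)^\wedge$.
\item $\fP_\cS$ consists of the hereditary pairs $(\cF,\cG)$ such that $\Thick(\cF)\in\Cuts(\cF,\cG)$, and $\cF\cap\cG\cap\cS$ is a relative generator and cogenerator in $\cF\cap\cG$.
\end{itemize}
We call $(\cA\cap\cS,\cA\cap\cB\cap\cS)$ the \emph{trace} of a pair $(\cA,\cB)$. In each collection, the relation $\sim$ of \cite{HMP} says that two pairs have the same trace. The two theorems of \cite[Section 4]{HMP} assert, under the hypotheses on $\cS$ recalled in the introduction, that the following maps are bijective:
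\begin{align*}
\Psi_\cS&\colon\fC_\cS/{\sim}\to\fF_\cS/{\sim}, & [\cA,\cB]&\mapsto[\cA,\cA\cap\cB],\\
\Upsilon_\cS&\colon\fC_\cS/{\sim}\to\fP_\cS/{\sim}, & [\cA,\cB]&\mapsto[\cA\cap\cS,\cB\cap\cS].
\end{align*}

\begin{proposition}\label{prop:traces}
The following hold for every class $\cS$.
\begin{enumerate}
\item The traces of $\fF_\cS$ are the left Frobenius pairs $(\cX,\nu)$ with $\cX\subseteq\cS$.
\item The traces of $\fC_\cS$ are the left Frobenius pairs $(\cX,\nu)$ with $\cX\cup\nu^\wedge\subseteq\cS$.
\item The traces of $\fP_\cS$ are the pairs $(\cX\cap\cS,\omega\cap\cS)$, where $(\cX,\omega)$ is a left Frobenius pair with $\omega=\smd(\omega\cap\cS)$.
\item $\Psi_\cS$ and $\Upsilon_\cS$ are well defined and preserve traces. In particular, they are injective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every trace is of this form by definition. Conversely, such a pair belongs to $\fF_\cS$, since $\nu$ is presilting, and it is its own trace.

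(2) Let $(\cA,\cB)\in\fC_\cS$ have trace $(\cX,\nu)$. Then $(\cX,\cB\cap\cS)$ is a left weak AB context, so $\nu^\wedge=\cB\cap\cS$ by Proposition \ref{prop:AB}. Conversely, if $\cX\cup\nu^\wedge\subseteq\cS$, then $(\cX,\nu^\wedge)$ lies in $\fC_\cS$ and has trace $(\cX,\nu)$, by (1) and Proposition \ref{prop:AB}.

(3) By Theorem \ref{thm:all} and Proposition \ref{prop:AB}, the pairs $(\cF,\cF\cap\cG)$ with $(\cF,\cG)$ hereditary and $\Thick(\cF)\in\Cuts(\cF,\cG)$ are exactly the left Frobenius pairs $(\cX,\omega)$. Conflations with terms in $\omega$ split. Hence $\omega\cap\cS$ is a relative generator, or a relative cogenerator, in $\omega$ if and only if $\omega=\smd(\omega\cap\cS)$.

(4) This is clear for $\Psi_\cS$. In the notation of (2), $(\cA\cap\cS,\cB\cap\cS)=(\cX,\nu^\wedge)$. This pair lies in $\fP_\cS$ and has trace $(\cX,\nu)$, by Proposition \ref{prop:AB}.
\end{proof}

\begin{theorem}[range of the first correspondence]\label{thm:first}
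The map $\Psi_\cS$ is bijective if and only if
\begin{enumerate}
\item[$\mathsf{(S1)}$] every presilting class $\nu$ with $\nu^\vee\subseteq\cS$ satisfies $\nu^\wedge\subseteq\cS$.
\end{enumerate}
Its inverse is then $[\cX,\omega]\mapsto[\cX\cap\cS,(\omega\cap\cS)^\wedge]$. In particular, $\Psi_\cS$ is bijective whenever $\cS$ is closed under cones.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:traces}, $\Psi_\cS$ is bijective if and only if $\nu^\wedge\subseteq\cS$ for each left Frobenius pair $(\cX,\nu)$ with $\cX\subseteq\cS$. By Lemma \ref{lem:extreme}, a presilting class $\nu$ occurs in such a pair if and only if $\nu^\vee\subseteq\cS$. The formula for the inverse comes from the proof of Proposition \ref{prop:traces}(2).
\end{proof}

\subsection*{Cut AB contexts vs. cut cotorsion pairs}

\begin{lemma}\label{lem:restrict}
Let $(\cX,\omega)$ be a left Frobenius pair and $\omega\subseteq\cS$. Then $(\cX\cap\cS,\omega)$ is a left Frobenius pair in each of the following cases:
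\begin{enumerate}
\item $(\cS,\omega)$ is a left Frobenius pair;
\item $\cS$ is closed under cones, cocones and direct summands.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class $\cX\cap\cS$ is left thick. For $M\in\cX\cap\cS$, take conflations $M\to W\to X$ and $M\to W'\to S$ with $W,W'\in\omega$, $X\in\cX$ and $S\in\cS$. Both conflations given by (D2) split, so $X\oplus W'\simeq S\oplus W$. Hence $X\in\cX\cap\cS$.

(2) The class $\cX\cap\cS$ is closed under cocones and direct summands. As $\cS$ is closed under cones, $\omega$ is a relative cogenerator in it. Let $A\to B\to C$ be a conflation with $A,C\in\cX\cap\cS$. Form the conflations \eqref{eq:horse}, with $A',C'\in\cX\cap\cS$. Since $W_A\oplus W_C\in\omega\subseteq\cS$, the second one gives $W_A\oplus C\in\cS$. Then the first one gives $B\in\cS$.
\end{proof}

\begin{theorem}[range of the second correspondence]\label{thm:second}
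The map $\Upsilon_\cS$ is bijective if and only if
\begin{enumerate}
\item[$\mathsf{(S2)}$] for every presilting class $\omega$ with $\omega=\smd(\omega\cap\cS)$, one has $\omega^\wedge\subseteq\cS$ and $(\cL(\omega)\cap\cS,\omega)$ is a left Frobenius pair.
\end{enumerate}
Its inverse is then $[\cF,\cG]\mapsto[\cF,(\cF\cap\cG)^\wedge]$, and $\Psi_\cS$ is bijective as well. Condition $\mathsf{(S2)}$ holds whenever $\cS$ is closed under cones, cocones and direct summands. If $\cC$ is triangulated, it holds if and only if $\cS$ is thick.
\end{theorem}

\begin{proof}
Suppose that $\Upsilon_\cS$ is bijective, and let $\omega$ be as in $\mathsf{(S2)}$. By Lemma \ref{lem:cores} and Proposition \ref{prop:traces}, $(\cL(\omega)\cap\cS,\omega\cap\cS)$ is a trace of $\fP_\cS$, hence of $\fC_\cS$. So it is a left Frobenius pair, and $(\omega\cap\cS)^\wedge\subseteq\cS$. In particular $\omega\cap\cS$ is closed under direct summands, and so it equals $\omega$. This proves $\mathsf{(S2)}$.

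Assume $\mathsf{(S2)}$. Let $(\cF,\cG)\in\fP_\cS$ and $\omega=\cF\cap\cG$. Then $(\cF,\omega)$ is a left Frobenius pair with $\omega=\smd(\omega\cap\cS)$, so $\omega^\wedge\subseteq\cS$. By Lemma \ref{lem:extreme} we have $\cF\cap\cS=\cF\cap(\cL(\omega)\cap\cS)$. Hence $(\cF\cap\cS,\omega)$ is a left Frobenius pair, by Lemma \ref{lem:restrict}(1). Since $\cF\cap\omega^\wedge=\omega$ and $\omega^\wedge$ is right thick, $(\cF,\omega^\wedge)$ lies in $\fC_\cS$ and has the same trace as $(\cF,\cG)$. So $\Upsilon_\cS$ is bijective with the stated inverse. Also, $\mathsf{(S2)}$ clearly implies $\mathsf{(S1)}$.

Let $\cS$ be closed under cones, cocones and direct summands. Then $\omega=\smd(\omega\cap\cS)$ forces $\omega^\wedge\subseteq\cS$, and Lemma \ref{lem:restrict}(2) gives the rest of $\mathsf{(S2)}$. Finally, let $\cC$ be triangulated. Then $\cL(0)=\cC$, so $\mathsf{(S2)}$ for $\omega=0$ says that $\cS$ is left thick and closed under $[1]$, that is, thick.
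\end{proof}

The two extensions of the correspondence can be combined. Let $\fQ_\cS$ consist of the $(\cF,\cG,\cT)\in\fQ$ such that $\cF\cap\cG\cap\cS$ is a relative generator and cogenerator in $\cF\cap\cG$. Write $\sim_\cS$ for the relation of having the same $\cF\cap\cS$ and the same $\cG\cap\cT\cap\cS$.

\begin{corollary}\label{cor:both}
If $\cS$ is closed under cones, cocones and direct summands, then
\[
[\cF,\cG,\cT]\mapsto(\cF\cap\cS,\ \cF\cap\cG\cap\cS,\ \cG\cap\cT\cap\cS)
\]
is a bijection from $\fQ_\cS/{\sim_\cS}$ onto the Frobenius triples $(\cX,\omega,\cY)$ with $\cX\cup\cY\subseteq\cS$.
\end{corollary}

\begin{proof}
Here $\cF\cap\cG=\smd(\cF\cap\cG\cap\cS)\subseteq\cS$. So the image is a Frobenius triple by Theorem \ref{thm:all}, Lemma \ref{lem:restrict}(2) and its dual. The map is well defined and injective by the definition of $\sim_\cS$. A Frobenius triple contained in $\cS$ is the image of $[\cX,\cY,\cE(\cX,\cY)]$.
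\end{proof}

By Proposition \ref{prop:traces}(2), the second correspondence theorem of \cite{HMP} is the case in which $\cS$ is thick and $\cT=\Thick(\cF)$.

\section{\textbf{Applications and examples}}\label{sec:appl}

\subsection*{The hypotheses on $\cS$ and on $\cC$}

In an abelian category, Theorem \ref{thm:first} applies to every class closed under quotients, such as a torsion class. Theorem \ref{thm:second} applies to every union of thick subcategories, and to $\Mod(R/I)\subseteq\Mod(R)$ for every ideal $I$. In general these classes fail the respective hypotheses of \cite{HMP}. On the other hand, none of the three closure properties in Theorem \ref{thm:second} can be dropped, even if $\cS$ is closed under extensions.

\begin{example} \
\begin{enumerate}
\item The class $\cS$ of free groups in $\Mod(\mathbb{Z})$ is left thick and presilting, with $\cS^\vee=\cS$ and $\cS^\wedge=\Mod(\mathbb{Z})$. So neither $\Psi_\cS$ nor $\Upsilon_\cS$ is bijective.
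\item The class $\cS$ of divisible groups in $\Mod(\mathbb{Z})$ is right thick, so $\Psi_\cS$ is bijective. For $\omega=\cS$, the class $\cL(\omega)\cap\cS=\cS$ does not contain the kernel of $\mathbb{Q}\to\mathbb{Q}/\mathbb{Z}$. So $\Upsilon_\cS$ is not bijective.
\item Let $k$ be a field. The class $\cS$ of even-dimensional spaces in $\fgMod(k)$ has the two-out-of-three property, but $\mathsf{(S2)}$ fails for $\omega=\fgMod(k)$.
\end{enumerate}
\end{example}

Idempotent completeness is needed in Theorems \ref{thm:index} and \ref{thm:thick}, because of a parity obstruction like the one in \cite{RW}.

\begin{example}
Let $\cC\subseteq\Ho^b(\fgMod(k))\times\Ho^b(\fgMod(k))$ be the triangulated subcategory of objects whose total cohomology has even dimension. Let $\cX$ and $\cY$ consist of the objects of $\cC$ of the form $(X,0)$ and $(0,Y)$, respectively. Then $(\cX,0,\cY)$ is a Frobenius triple with zero core. Its maximal cut contains $(k,k)\oplus(k,k)$ but not $(k,k)$.
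\end{example}

\subsection*{Weight structures and idempotent completions}

A weight structure (or co-$t$-structure) $w$ on a triangulated category $\cD$ is a hereditary complete cotorsion pair $(\cD_{w\leq0},\cD_{w\geq0})$ in $\cD$. Its heart $\mathcal{H}$ is the intersection of the two classes. Let $\cX$ and $\cY$ be their closures under direct summands in $\Kar(\cD)$. Bondarko and Sosnilo \cite[Theorem 2.2.2]{BoS} show that there is a largest triangulated subcategory $\Kar^w_{\max}(\cD)\subseteq\Kar(\cD)$ to which $w$ extends, that the extension is $(\cX,\cY)$, and that its heart is equivalent to $\Kar(\mathcal{H})$. They obtain $\Kar^w_{\max}(\cD)=\Kar(\cD)$ when $w$ is bounded on one side. The index gives a criterion that needs no boundedness.

\begin{corollary}
There is a homomorphism $\ind\colon K_0(\Kar(\cD))\to K_{-1}(\mathcal{H})$ such that
\[
\Kar^w_{\max}(\cD)=\{M\in\Kar(\cD):\ind[M]=0\}.
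\]
In particular, $w$ extends to $\Kar(\cD)$ whenever $K_{-1}(\mathcal{H})=0$.
\end{corollary}

\begin{proof}
In $\cC=\Kar(\cD)$ we have $(\cX,\cY,\Kar^w_{\max}(\cD))\in\fQ$. By Theorem \ref{thm:all}, $\Kar^w_{\max}(\cD)$ is the maximal cut of a Frobenius triple with core equivalent to $\Kar(\mathcal{H})$. It contains $\cD$, so its closure under direct summands is $\cC$. Now apply Theorem \ref{thm:index}.
\end{proof}

\subsection*{A nonzero index in an abelian category}

The example in the proof of Theorem \ref{thm:thick} is triangulated. We finish by showing that the obstruction also occurs in the setting of \cite{HMP}. Let $k$ be a field, and consider the union of a line and a parabola:
\[
R=k[x,y]/(uv),\qquad u=y,\qquad v=y-x^2+x.
\]
This is a reduced Gorenstein ring of dimension one. It is regular away from the maximal ideals $\fp=(x,y)$ and $\fq=(x-1,y)$, each of which contains both minimal primes $(u)$ and $(v)$. In the abelian category $\fgMod(R)$ of finitely generated modules, put
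\begin{align*}
\cX&=\{M: M\text{ is maximal Cohen-Macaulay and }M_\fq\text{ is free}\},\\
\cY&=\{M: M_\fp\text{ has finite projective dimension over }R_\fp\},\\
\rho(M)&=\dim_{R_{(u)}}M_{(u)}-\dim_{R_{(v)}}M_{(v)}.
\end{align*}

\begin{proposition}\label{prop:curve}
$(\cX,\proj(R),\cY)$ is a Frobenius triple, and
\[
\cE(\cX,\cY)=\{M:\rho(M)=0\},\qquad \smd(\cE(\cX,\cY))=\fgMod(R).
\]
In particular, its maximal cut is not thick. Moreover, $\ind(M)=\rho(M)\cdot\ind(R/(u))$, and $\ind(R/(u))$ has infinite order in $K_{-1}(R)$.
\end{proposition}

\begin{proof}
The class $\cY$ is thick and contains $R$, so $(\proj(R),\cY)$ is a right Frobenius pair. The class $\cX$ is left thick. Since $R$ is Gorenstein, each $X\in\cX$ embeds in a projective module with maximal Cohen-Macaulay cokernel $X'$. Then $X'_\fq$ has finite projective dimension, so it is free and $X'\in\cX$.

Let $X\in\cX$, $Y\in\cY$ and $n\geq1$. The module $\Ext^n_R(X,Y)$ vanishes at every maximal ideal other than $\fp$, because $X$ is free there. It vanishes at $\fp$, because $R_\fp$ is Gorenstein, $X_\fp$ is maximal Cohen-Macaulay and $Y_\fp$ has finite projective dimension. So we have a Frobenius triple. Let $\cE$ be its maximal cut.

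The function $\rho$ is additive on short exact sequences. Localizing at $\fq$ and at $\fp$ shows that it vanishes on $\cX$ and on $\cY$, hence on $\cE$. For the converse we use the two-out-of-three property of $\cE$. Every simple module other than $R/\fp$ lies in $\cY$, and $R/\fp\in\cE$ because $\fp,R\in\cX$. So $\cE$ contains all modules of finite length. If $\rho(M)=0$, then $M$ becomes free over the total quotient ring $R_{(u)}\times R_{(v)}$. Hence $M$ has a free submodule with quotient of finite length, and $M\in\cE$.

Finally, $\rho(R/(u))=1$ and $\rho(R/(v))=-1$. So every module becomes an object of $\cE$ after adding copies of $R/(u)$ or of $R/(v)$. This gives $\smd(\cE)=\fgMod(R)$ and, by Theorem \ref{thm:index}, the claims about the index.
\end{proof}

\begin{remark}
Let $[\cX]$ denote the ideal of morphisms that factor through an object of $\cX$. Fu, Guil Asensio, Herzog and Torrecillas \cite[Question 29]{FGHT} asked whether a cotorsion pair $(\cX,\cY)$ is complete as soon as $([\cX],[\cY])$ is a complete ideal cotorsion pair. Counterexamples in non-abelian exact categories are given in \cite{WWZ,RW,HZ}, the last one built on \cite{BoS}. Proposition \ref{prop:curve} gives one in $\fgMod(R)$.

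Indeed, each module $M$ has an exact sequence $0\to Y\to X\to M\oplus N\to0$ with $X\in\cX$ and $Y\in\cY$. If $f\colon A\to M$ satisfies $\Ext^1_R(f,\cY)=0$, then its composite with $M\to M\oplus N$ lifts to $X$, so $f\in[\cX]$. With the dual argument, this shows that $([\cX],[\cY])$ is an ideal cotorsion pair and $(\cX,\cY)$ is a cotorsion pair. Pulling the sequence back along $M\to M\oplus N$ gives an epimorphism onto $M$ that belongs to $[\cX]$ and has kernel $Y$. This is a special $[\cX]$-precover, and special $[\cY]$-preenvelopes are obtained dually. However, $R/(u)$ has no special $\cX$-precover, by Propositions \ref{prop:cut} and \ref{prop:curve}.
\end{remark}

\end{document}
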